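# Exact Critical Behavior of a Nonlocal and Nonlinear Diffusion Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous solution of the dynamical phase transition in the diffusion model of Cecconi, Banavar and Maritan and in its lattice version, the image scoring recursion of Nowak and Sigmund. For initial distributions of any shape, the transient time at distance $d$ from the critical set is asymptotic to $\ln^2 d/(4\kappa^2)$, with $\kappa$ explicit. We obtain the scaling function of the whole nonlinear crossover and two further terms of the transient time. This expansion holds if and only if the walkers have a finite first moment, and its second term distinguishes the lattice from the continuum. For a population of $N$ individuals we find the limit laws of the selected phase and of the decision time.

---

A system prepared near the boundary between two basins of attraction takes a long time to choose between them. When the boundary is governed by an unstable fixed point, this time is logarithmic in the initial bias or in the noise strength. It is found by matching a linear stage to a nonlinear one [1–3]. Less is known when the critical state keeps spreading, so that its instability weakens with time.

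Cecconi, Banavar and Maritan [4] studied such a case, motivated by a model of indirect reciprocity due to Nowak and Sigmund [5]. By linearizing the continuum equation for particular initial conditions, they found a transient time diverging as the squared logarithm of the bias. They supported the universality of this law by lattice simulations. A later variant with a position-dependent drift [6] has a different, localization transition. We know of no earlier proof of the squared logarithm law. The aim of this letter is to prove it for every approach to the critical set, and to determine its amplitude, corrections, crossover function and finite-size form. We borrow the moving frame and the linear growth mechanism from [4], and the idea of matching from [1–3].

The continuum model is

$$\partial_tP=-v_t\,\partial_xP+\tfrac14\partial_x^2P,\qquad v_t=P_t[0,\infty]-\tfrac12, \tag{1}$$

where $P_t[0,\infty]$ is the mass on $x\ge0$. With the same definition of $v_t$, the lattice model is

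$$P_{t+1}(x)=\tfrac12P_t(x)+\left(\tfrac14+\tfrac{v_t}2\right)P_t(x-1)+\left(\tfrac14-\tfrac{v_t}2\right)P_t(x+1). \tag{2}$$

We treat them together, setting $\chi=0$ for (1) and $\chi=1$ for (2). On the lattice, time derivatives mean forward differences and time integrals mean sums, with the upper limit excluded.

The initial distribution $\mu$ may place immobile masses $a$ at $+\infty$ and $b$ at $-\infty$. We assume $a,b<1/2$, since otherwise $v_t$ cannot change sign. The remaining mass $m=1-a-b$ is distributed as an arbitrary random variable $Y$, integer valued on the lattice. Distances are measured by $\|\eta\|=\sup_x|\eta[x,\infty]|$. We write $\mu\le\mu'$ if $\mu[x,\infty]\le\mu'[x,\infty]$ for all $x$.

Define

$$f(u)=\frac{a-b+m\,\mathrm{Erf}\,u}{2},\qquad f(z)=0,\qquad \kappa=f'(z)=\frac{me^{-z^2}}{\sqrt\pi},\qquad \gamma=1+2z^2+\chi\kappa^2 . \tag{3}$$

The scaling function is $V(y)=f(U(y))$, where the increasing bijection $U:\mathbb R\to\mathbb R$ is given by

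$$y=(U-z)\exp\int_z^U\left[\frac{\kappa}{f(u)}-\frac1{u-z}\right]du . \tag{4}$$

Thus $\kappa yU'=f(U)$, $U(0)=z$ and $U'(0)=1$. We prove five statements.

**(i)** The velocity tends to $1/2-b$ (right phase), to $a-1/2$ (left phase), or to $0$ (critical). Both phases are open sets. At criticality, the position of a mobile walker divided by $\sqrt t$ becomes Gaussian with mean $z$ and variance $1/2$. If $\mu$ is critical, every other $\mu'\ge\mu$ is in the right phase and every other $\mu'\le\mu$ is in the left phase.

Near a critical point, fix a level $r\ne0$ in the range of its function $f$, with the sign of the selected phase. The transient time is $T_r=\sup\{t:v_t/r<1\}$.

**(ii)** Let noncritical initial data tend to a critical point in any manner, and let $d$ be their distance from the critical set. With $\kappa$ evaluated at that point,

$$T_r=(1+o(1))\,\frac{\ln^2d}{4\kappa^2}. \tag{5}$$

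**(iii)** For each critical $\mu$ there are a growth factor $G_t$ and a nonzero bounded linear functional $h$, constructed below, with the following property. Let $\tilde v_t$ be the velocity for the distribution $\mu+\eta$, where $\|\eta\|\to0$ and $|h(\eta)|/\|\eta\|$ stays bounded away from zero. Then

$$\sup_{t\ge1}\left|\tilde v_t-v_t-V\!\left(h(\eta)G_t/\sqrt t\right)\right|\to0 . \tag{6}$$

**(iv)** In the setting of (iii), put $\ell=\ln(1/|h(\eta)|)$. If $\langle|Y|\rangle<\infty$, there is a constant $c_\mu$ such that

$$2\kappa\sqrt{T_r}=\ell+\gamma\ln\frac{\ell}{2\kappa}+\ln|V^{-1}(r)|+c_\mu+o(1). \tag{7}$$

If $\langle|Y|\rangle=\infty$, then $c_\mu$ is replaced by a positive divergent term of exact order $\langle\min(|Y|,\ell)\rangle$.

**(v)** For a population of $N$ individuals in a critical window of width $N^{-1/2}$, one has $T_r/\ln^2N\to1/(16\kappa^2)$ in probability. The limit laws (24) and (25) below describe the selected phase and the fluctuations of $T_r$.

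We begin with the phases. Throughout, $c$ and $C$ are positive constants that may change from line to line.

For a prescribed velocity history with $|v_s|\le1/2$, let $S_t$ be the displacement of a walker, independent of $Y$. Its mean is $w_t=\int_0^tv_s\,ds$, and we write its variance as $\sigma_t^2/2$. In the continuum, $S_t$ has density $p_t(x-w_t)$, where $p_t(x)=e^{-x^2/t}/\sqrt{\pi t}$. On the lattice it is a sum of independent steps, and $\sigma_t^2=t-2\sum_{s<t}v_s^2\in[t/2,t]$. Both models read

$$v_t=H_t[v]\equiv a-\tfrac12+m\Pr(Y+S_t\ge0). \tag{8}$$

In the continuum this is a differential equation for $w_t$ with the locally integrable Lipschitz constant $(\pi t)^{-1/2}$. In both models, therefore, the solution is unique and depends continuously on $\mu$ over finite times. Since $H_t$ increases with $\mu$ and with each $v_s$, ordered initial data have ordered velocities.

The Berry–Esseen bound, together with $\langle\min(1,|Y|/\sqrt t)\rangle\to0$, gives

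$$H_t[v]=f(w_t/\sigma_t)+o(1) \tag{9}$$

as $t\to\infty$, uniformly over histories. Changing $\mu$ by $\eta$ changes $H_t$ by at most $\|\eta\|$.

This produces a *trap*. Fix $u>z$ and suppose that $w_t\ge u\sigma_t$ at a sufficiently large time. As long as $|v_t-f(w_t/\sigma_t)|\le f(u)/2$, the quantity $w_t-u\sigma_t$ grows at a rate of at least $f(u)/4$, because $\dot\sigma_t=O(t^{-1/2})$. There is a similar trap for each $u<z$.

Hence $w_t/\sigma_t$ tends to $+\infty$, to $-\infty$ or to $z$, which gives the three limits in (i). If a solution enters a trap, so do nearby solutions, and the phases are open. In the critical case $v_t\to0$, so $\sigma_t/\sqrt t\to1$, and the central limit theorem gives the Gaussian profile.

We next need finer estimates on critical solutions. The characteristic function of one lattice step is $\varphi_v(q)=\cos^2(q/2)+iv\sin q$. For $|q|\le\pi$,

$$|\varphi_v(q)|\le\cos(q/2)\le e^{-q^2/8},\qquad |\varphi_v(q)-e^{ivq-q^2/4}|\le C(v^2q^2+q^4).$$

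By Fourier inversion, the $j$th spatial differences of the law of $S_t$ are $O(t^{-(j+1)/2})$ for every history, even if one or two steps are omitted. The derivatives of $p_t$ obey the same bounds. Replacing the factors $\varphi_{v_s}$ by Gaussian ones, one at a time, also gives

$$\sup_x|\Pr(S_t=x)-p_t(x-w_t)|\le Ct^{-3/2}\Big(1+\sum_{s<t}v_s^2\Big). \tag{10}$$

For critical $\mu$, define $k_t$ and $G_t$ by

$$\begin{aligned}k_t&=P(0,t),& G_t&=\exp\int_0^tk_s\,ds&&(\chi=0),\\ k_t&=\tfrac12[P_t(-1)+P_t(0)],& G_t&=\prod_{s<t}(1+k_s)&&(\chi=1).\end{aligned} \tag{11}$$

Since $v_t\to0$ and $w_t/\sqrt t\to z$, the Gaussian form of $S_t$, or (10), gives $\sqrt t\,k_t\to\kappa$. Consequently

$$\frac{\ln G_t}{2\kappa\sqrt t}\to1,\qquad G_s\le CG_te^{-\kappa(\sqrt t-\sqrt s)}\quad(s\le t). \tag{12}$$

The flux through the origin gives $\dot v_t=k_tv_t+O(1/t)$. The remainder is $-\partial_xP(0,t)/4$ in the continuum and $[P_t(-1)-P_t(0)]/4$ on the lattice. If $\sqrt t\,|v_t|$ exceeded a large constant at a large time, $|v_t|$ would increase forever after, contradicting criticality. Thus

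$$|v_t|\le C(1+t)^{-1/2}. \tag{13}$$

For the proof of (ii), note that these facts are locally uniform. Let $\mu$ range over critical data tending to a critical $\mu^\circ$, and take $f,z,\kappa,V$ from $\mu^\circ$. The error in (9) grows by at most $\|\mu-\mu^\circ\|$. The traps then force $w_t/\sigma_t\to z$ and $v_t\to0$ in the joint limit $t\to\infty$, $\mu\to\mu^\circ$. The mobile mass outside a large fixed interval is uniformly small in this limit, so $\sqrt t\,k_t\to\kappa$ as well. The constants in (12) and (13) are therefore uniform. The proof of (6) that follows uses only these facts, and so it also allows a moving base point.

Let us now perturb a critical solution, marking perturbed quantities by a tilde. We add a signed measure $\eta_0$ of total mass zero at time $0$. To prepare for (v), we also allow such kicks $\eta_s$ at later lattice times, provided that $\tilde P_t$ remains a probability distribution. Put $\varepsilon=\sum_s\|\eta_s\|/(1+s)^2$.

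For a given velocity history the evolution is linear, so

$$\tilde v_t=H_t[\tilde v]+\tilde g_t,\qquad \tilde g_t=\sum_{s\le t}\int\Pr(x+\tilde S_t-\tilde S_s\ge0)\,\eta_s(dx). \tag{14}$$

Here $|\tilde g_t|\le\sum_{s\le t}\|\eta_s\|\le\varepsilon(1+t)^2$. Write

$$D_t=\tilde v_t-v_t,\qquad \Delta_t=\int_0^tD_s\,ds,\qquad A_t=\int_0^t|D_s|\,ds .$$

The second derivatives of $H_t$ with respect to the velocities involve one spatial derivative, or difference, of the displacement law. They are $O(1/t)$, and Taylor's formula gives

$$D_t=\tilde g_t+\int_0^tK(t,s)D_s\,ds+O(A_t^2/t). \tag{15}$$

In the continuum $K(t,s)=k_t$. On the lattice $K(t,s)=\frac m2\Pr(Y+S_t^{(s)}\in\{-1,0\})\ge0$, where $S_t^{(s)}$ omits step $s$. Restoring that step adds a second difference and $v_s$ times a first difference. By (13),

$$|K(t,s)-k_t|\le\frac{C}{t\sqrt{1+s}} . \tag{16}$$

Let $R_t=\sup_{s\le t}A_s/G_s$. Splitting the integral at $t/2$ and using (12), we find

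$$\int_0^t\frac{|D_s|\,ds}{\sqrt{1+s}}\le A_{t/2}+\frac{CA_t}{\sqrt t}\le\frac{CR_tG_t}{\sqrt t}.$$

Hence, for $t\ge1$,

$$\frac{|D_t-k_t\Delta_t|}{G_t}\le C\left[\frac{\varepsilon t^2}{G_t}+\frac{R_t}{t^{3/2}}+\frac{R_t^2G_t}{t}\right]. \tag{17}$$

The right side bounds the absolute value of the derivative of $\Delta_t/G_t$. It also bounds the derivative of $A_t/G_t$ from above. By the Lipschitz property of (8), $R_1\le C\varepsilon$. Gronwall's inequality therefore gives $R_t\le C\varepsilon$ as long as $\int_1^tR_sG_s\,ds/s\le1$.

By (12), $\int_1^tG_s\,ds/s\le CG_t/\sqrt t$. So the bound on $R_t$ persists until $\varepsilon G_t/\sqrt t$ reaches a small fixed constant. Up to that time, integration of (17) yields

$$\left|\frac{\Delta_t}{G_t}-\frac{\Delta_n}{G_n}\right|\le C\varepsilon\left(\frac1{\sqrt n}+\frac{\varepsilon G_t}{\sqrt t}\right),\qquad 1\le n\le t. \tag{18}$$

Consider also the linear equation $D_t^L=g_t+\int_0^tK(t,s)D_s^L\,ds$, where $g_t$ is given by (14) with $S$ in place of $\tilde S$. Its solution obeys (18) for all times, without the last term. We may thus define

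$$h=\lim_{t\to\infty}\frac{\Delta_t^L}{G_t}=\int_0^\infty\alpha_tg_t\,dt,\qquad \frac c{G_t}\le\alpha_t\le\frac C{G_t}. \tag{19}$$

In the continuum, direct integration gives $\alpha_t=1/G_t$. On the lattice, the Gronwall argument applied to a general forcing gives $|h|\le C\sum_t|g_t|/G_t$. This proves the representation and the upper bound.

For the lower bound, take a unit impulse as the forcing, so that $D^L\ge0$. By (16), $D^L_t\ge\kappa\Delta^L_t/(2\sqrt t)$ for large $t$. Hence $\Delta^L_{t/2}\le Ce^{-c\sqrt t}\Delta^L_t$. Splitting at $t/2$ again improves the first inequality to $D_t^L\ge(k_t-Ct^{-3/2})\Delta_t^L$. It follows that $h\ge c\Delta_n^L/G_n$ for all $n$ beyond a fixed time. Since $\Delta^L\ge1$ after the impulse, (19) is proved. In particular $|h|\le C\varepsilon$.

On a fixed interval $t\le n$ we have $A_t=O_n(\varepsilon t)$ and $\tilde g_t-g_t=O_n(\varepsilon^2)$. Equation (15) then gives $\Delta_n-\Delta_n^L=O_n(\varepsilon^2)$. In the range of (18), we conclude that

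$$\Delta_t/G_t=h+O\!\left(\varepsilon n^{-1/2}+\varepsilon^2G_t/\sqrt t\right)+O_n(\varepsilon^2). \tag{20}$$

We can now follow the solution through the nonlinear regime. Let $\varepsilon\to0$ with $|h|\ge c\varepsilon$, and put $y_t=hG_t/\sqrt t$. Fix a small $\delta>0$, and let $t_0\ge1$ be the first time at which $|y_t|\ge\delta$. By (12), $t_0\to\infty$ and $t_0=O(\ln^2\varepsilon)$.

For $1\le t\le t_0$, both $D_t$ and $V(y_t)$ are $O(\delta)+o(1)$, by (17). At $t_0$, equation (20) with $n$ arbitrarily large shows that $\tilde u=\tilde w_t/\sqrt t$ satisfies

$$\tilde u=z+y_{t_0}+O(\delta^2)+o(1)=U\big((1+O(\delta))y_{t_0}\big)+o(1).$$

Use the time $\tau=2\sqrt t$, and consider a window of fixed length $M$ in $\tau$ starting at $t_0$. It lasts a time $O(\sqrt{t_0})$, and $A_{t_0}=O(\sqrt{t_0})$. Thus $\int_0^t\tilde v_s^2\,ds=o(t)$ and $\tilde\sigma_t/\sqrt t\to1$ in the window. Also $\tilde u$ is bounded there and $\tilde g_t\to0$. Equations (9) and (14) give

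$$\frac{d\tilde u}{d\tau}=\tilde v_t-\frac{\tilde u}{\tau}=f(\tilde u)+o(1),\qquad \frac{d\ln|y|}{d\tau}=\kappa+o(1).$$

On the lattice these hold, up to $o(1)$, for difference quotients whose step in $\tau$ tends to zero. The limiting equations are solved by $\tilde u=U(\mathrm{const}\cdot y)$. Since $f$ is Lipschitz, $\tilde v_t=V((1+O(\delta))y_t)+o(1)$ throughout the window. The function $yV'(y)=f'(U)f(U)/\kappa$ is bounded, so this equals $V(y_t)+O(\delta)+o(1)$.

For large $M$, the solution leaves the window inside a trap with $|u|$ as large as we wish. Afterwards both $\tilde v_t$ and $V(y_t)$ stay close to $f(\pm\infty)$ for as long as $\tilde g_t=o(1)$, while $v_t=o(1)$. Letting $\varepsilon\to0$, then $M\to\infty$, then $\delta\to0$ proves (iii). When later kicks are present, the same argument proves (6) for $t\le\varepsilon^{-1/3}$.

In the setting of (iii), the sign of $h$ selects the phase. Moreover $|y_t|$ is increasing for large $t$, so (6) and (12) imply

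$$hG_{T_r}/\sqrt{T_r}\to V^{-1}(r),\qquad 2\kappa\sqrt{T_r}=(1+o(1))\ln(1/|h|). \tag{21}$$

These results determine the geometry of the critical set. Let $\mu$ be critical and let $\mu'\ge\mu$ differ from it. For $\eta_0=\mu'-\mu$ we have $g_t\ge0$. The inequality is strict for large $t$, because a critical walk can eventually reach any location. By (19), $h>0$. Thus $\mu+\lambda(\mu'-\mu)$ is in the right phase for small $\lambda>0$, and so is $\mu'$ by ordering. The case $\mu'\le\mu$ is the same, which completes (i).

In particular, the lattice family $a\delta_{+\infty}+(1-a)\delta_{-1}$, studied numerically in [4,5], has exactly one critical value of $a$. Uniqueness has just been shown. For $a=0$ the family is in the left phase. For $a$ near $1/2$, $f(-1)$ is bounded below by a positive constant and $w_t\ge-(1/2-a)t$, so the solution lies in the trap $u=-1$ at a fixed large time. Openness of the phases gives a critical value in between.

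To prove (ii), let $\tilde\mu\to\mu^\circ$, say within the right phase. For any critical $\mu$ near $\mu^\circ$, the perturbation $\mu-\delta_{-\infty}$ has $g_t=\frac12+v_t$. By (19), $h(\mu-\delta_{-\infty})\ge c$ uniformly. Choose a critical $\mu$ with $\|\tilde\mu-\mu\|\le2d$, and set $\nu_\lambda=(1-\lambda)\tilde\mu+\lambda\delta_{-\infty}$. Then

$$\nu_\lambda-\mu=(1-\lambda)(\tilde\mu-\mu)-\lambda(\mu-\delta_{-\infty}).$$

For $\lambda=C_1d$ with $C_1$ large, this perturbation has norm $O(d)$ and $h\le-d$, so $\nu_\lambda$ is in the left phase. Hence $\nu_\lambda$ is critical for some $\lambda<C_1d$, and $\lambda\ge d$ by the definition of $d$.

Take this $\nu_\lambda$ as the base point. The perturbation $\tilde\mu-\nu_\lambda=\frac{\lambda}{1-\lambda}(\nu_\lambda-\delta_{-\infty})$ has both its norm and its value of $h$ between constant multiples of $d$. Equation (21), with a moving base point, gives (5). The left phase is treated in the same way with $\delta_{+\infty}$.

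The corrections to this law require an expansion of $G_t$ for a fixed critical $\mu$. Put

$$u_t=\frac{w_t+\chi/2}{\sqrt t},\qquad X_t=u_t+\frac Y{\sqrt t},\qquad B_t=\langle\min(|Y|,\sqrt t)\rangle .$$

Then

$$v_t=\langle f(X_t)\rangle+O(t^{-3/4}),\qquad \sqrt t\,k_t=\langle f'(X_t)\rangle+O(t^{-3/4}). \tag{22}$$

Both relations are exact in the continuum. On the lattice, (13) makes the error in (10) $O(t^{-3/2}\ln t)$, which gives the second. For the first, sum (10) over the sites $x\ge-Y$ with $|x-w_t|\le\sqrt t\ln t$, bound the rest by Hoeffding's inequality, and use the midpoint rule.

By (13) and (22), both $u_t-z$ and $\sqrt t\,k_t-\kappa$ are $O((1+B_t)/\sqrt t)$. To go further, we use the identity

$$Q(u)\equiv\kappa-2zf(u)-f'(u)=2\int_z^u(x-z)f'(x)\,dx .$$

It shows that $Q$ lies between positive multiples of $\min(1,(u-z)^2)$. It also turns (22) into

$$k_t=\frac{\kappa}{\sqrt t}-\frac{2zv_t}{\sqrt t}-\frac{\langle Q(X_t)\rangle}{\sqrt t}+O(t^{-5/4}).$$

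Integrating the second term by parts gives $-2zw_t/\sqrt t-z\int_1^tw_ss^{-3/2}ds$, up to a convergent term. Its divergent part is $-z^2\ln t$, with an error that is the integral of a function $O((1+B_s)s^{-3/2})$.

For the third term, at large times,

$$c\Pr(|Y|>\sqrt t)\le\langle Q(X_t)\rangle\le C/t+C\langle\min(1,Y^2/t)\rangle .$$

The lower bound uses $u_t\to z$. The upper bound uses $B_t^2/t\le\langle\min(1,Y^2/t)\rangle$. The increasing function $J_t=\int_1^t\langle Q(X_s)\rangle s^{-1/2}ds$ therefore satisfies $cB_t-C\le J_t\le C(1+B_t)$.

On the lattice there is one more contribution, because

$$\ln(1+k_t)=k_t-\frac{\kappa^2}{2t}+O\big((1+B_t)t^{-3/2}\big).$$

Collecting terms, we obtain

$$\ln\frac{G_t}{\sqrt t}=2\kappa\sqrt t-\gamma\ln\sqrt t-J_t+I_t, \tag{23}$$

where $I_t$ is a convergent function plus $\int_1^tO((1+B_s)s^{-3/2})\,ds$.

If $\langle|Y|\rangle<\infty$, both $J_t$ and $I_t$ converge. Inserting (23) into (21) gives (7), with $c_\mu=\lim(J_t-I_t)$. Otherwise $B_t$ increases to infinity, and splitting the last integral at a large fixed time shows that $I_t=o(B_t)$. Then $J_t-I_t$ is of exact order $B_t$. At $t=T_r$ this is of exact order $\langle\min(|Y|,\ell)\rangle$, by (21). This proves (iv).

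As an example, take the continuum Gaussian of [4], with small center $x_0$ and standard deviation $s_0>0$. Here $k_t=[\pi(t+2s_0^2)]^{-1/2}$, and (19) gives $h=x_0(1+o(1))$. With $\ell=\ln(1/|x_0|)$,

$$2\sqrt{T_r/\pi}=\ell+\ln\frac{\sqrt\pi\,\ell}{2}+\ln|V^{-1}(r)|+2\sqrt{2/\pi}\;s_0+o(1).$$

The leading amplitude $\pi/4$ in this case is implicit in the linearized solution of [4]. For lattice data with $a=b=0$ the amplitude is again $\pi/4$, but $\gamma$ is $1+1/\pi$ instead of $1$. For the Nowak–Sigmund family, inserting the numerical threshold $a=0.26197\ldots$ reported in [4] into (3) gives $z\approx-0.326$, an amplitude $1/(4\kappa^2)\approx1.78$ and $\gamma\approx1.35$.

We come next to a finite population. There are $N$ individuals with scores in $\mathbb Z\cup\{\pm\infty\}$. In each round, each of them independently acts as a donor with probability $1/2$ and picks a recipient uniformly among all $N$. The donor gains one point if the recipient's score was nonnegative at the start of the round, and loses one otherwise. The initial scores are independent with law $\mu+N^{-1/2}\zeta$, where $\mu$ is critical and $\zeta$ is a fixed signed measure of total mass zero.

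We claim that there is a Gaussian variable $Z$, with mean $h(\zeta)$ and a positive variance depending only on $\mu$, such that

$$\Pr(\text{all finite scores tend to }\pm\infty)\to\Pr(\pm Z>0). \tag{24}$$

Fix one level $r$ for each phase. If $\langle|Y|\rangle<\infty$, we claim further that, in distribution,

$$2\kappa\sqrt{T_r}-\frac{\ln N}2-\gamma\ln\frac{\ln N}{4\kappa}-\ln|V^{-1}(r)|-c_\mu\;\to\;-\ln|Z| . \tag{25}$$

A limit of the form $-\ln|Z|$ is familiar from escape from an unstable fixed point [3]. Here it governs the square root of the time.

The empirical distribution $\tilde P_t$ obeys (2) with kicks. For $s\ge1$, the kick $\eta_s$ is the deviation of $\tilde P_s$ from its conditional mean. The variable $\eta_s[x,\infty]$ is the centered flux across one bond, so its conditional variance is at most $[\tilde P_{s-1}(x-1)+\tilde P_{s-1}(x)]/(4N)$. Summing over $x$ gives $\langle\|\eta_s\|^2\rangle\le1/(2N)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the norm of the initial sampling error exceeds $x$ with probability at most $Ce^{-2Nx^2}$. Hence $\langle\varepsilon\rangle\le C/\sqrt N$.

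By (19),

$$h=\sum_s\int\psi_s\,d\eta_s,\qquad \psi_s(x)=\sum_{t\ge s}\alpha_t\Pr(x+S_t-S_s\ge0).$$

Each $\psi_s$ is deterministic, bounded and strictly increasing on the integers. Given the past, $N\int\psi_s\,d\eta_s$ is a sum of $N$ independent bounded centered variables, plus the mean $\sqrt N\,h(\zeta)$ when $s=0$. Its conditional variance divided by $N$ tends in probability to a constant, because $\tilde P_t\to P_t$ at each fixed time. This constant is positive for $s\ge1$, since every step takes at least two values.

Taking conditional characteristic functions successively shows that any finite number of terms of $\sqrt N\,h$ become independent Gaussians. The terms with $s>n$ contribute $O(1/n)$ in mean absolute value, by the bound $|h|\le C\varepsilon$ applied to those kicks. Thus $\sqrt N\,h\to Z$ in distribution.

It follows that, for small $c$ and large $N$, the condition $|h|\ge c\varepsilon$ holds with probability arbitrarily close to one. So (6) holds in probability up to $t_1=\lfloor\ln^3N\rfloor$.

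It remains to exclude a later reversal. Suppose $h>0$, the other case being the same. The trap gives $\tilde w_{t_1}/\sqrt{t_1}\to\infty$. Chebyshev's inequality for $\tilde S_{t_1}$ and the bound on the kicks then show that all but a vanishing fraction of the finite scores exceed $\sqrt{t_1}$.

From time $t_1$, couple each finite score to a walk with the same starting point and a constant velocity $r'\in(0,1/2-b)$, using the same uniform random numbers. This walk stays at or below the score as long as $\tilde v\ge r'$. If it starts above $\sqrt{t_1}$, it has probability $o(1)$ of ever becoming negative. By Markov's inequality, with probability tending to one, only a vanishing fraction of the walks ever do so.

Induction on $t$ now gives $\tilde v_t=1/2-b+o(1)$ uniformly for $t\ge t_1$, and all finite scores tend to $+\infty$. This proves (24) and extends (6), and hence (21), to the finite population. Since $\ell=\frac12\ln N-\ln|\sqrt N\,h|$, equations (21) and (23) give (v) and (25).

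Finally, consider the infinite-population model with the sign of the drift reversed, proposed in [4] as an instance of self-organized criticality. Equation (9) now gives $\dot w_t=-f(w_t/\sigma_t)+o(1)$. For $u>z$ and large $t$, the quantity $w_t-u\sigma_t$ decreases whenever it is positive. Its increments are bounded, so it stays bounded above. The corresponding lower bound holds for $u<z$. Thus every initial distribution with $a,b<1/2$ has $w_t/\sigma_t\to z$ and a vanishing drift, and reaches the critical Gaussian profile of (i) without tuning.

In summary, the squared logarithm law holds for every approach to the critical set of both models. Its amplitude and the crossover function depend on the initial state only through the two immobile masses. The next term also depends on whether time is discrete, and the expansion through the constant term is valid exactly when the mobile walkers have a finite first moment. In a finite population, random fluctuations cut the divergence off at a time $\ln^2N/(16\kappa^2)$.

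---

[1] M. Suzuki, Prog. Theor. Phys. **56**, 77 (1976).

[2] Y. Kifer, Israel J. Math. **40**, 74 (1981).

[3] Y. Bakhtin, *Exit asymptotics for small diffusion about an unstable equilibrium*, arXiv:math/0701569.

[4] F. Cecconi, J. R. Banavar and A. Maritan, *Nonequilibrium phase transition in non-local and nonlinear diffusion model*, arXiv:cond-mat/9908299.

[5] M. A. Nowak and K. Sigmund, Nature **393**, 573 (1998).

[6] F. Cecconi, M. Marsili, J. R. Banavar and A. Maritan, *Diffusion, peer pressure and tailed distributions*, arXiv:cond-mat/0202212.
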